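# Density Waves beyond the Critical Transverse Electric Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Semiclassical theory predicts that a transverse electric field $E$ destroys the density wave of a quasi-one-dimensional conductor at a critical field $E_c$. We determine what happens instead, treating the field exactly within mean-field theory. For perfect nesting, the transition temperature above $E_c$ follows $\ln(T_0/T_c)\propto E^{-1/2}\ln(E/E_c)$, with a coefficient obtained in closed form. Its minimum over all fields obeys a universal exponential law. When the nesting is too poor to allow order at $E=0$, the field creates a density wave, with $\ln(T_0/T_c)$ of exact order $E^{-1/2}$.

---

A magnetic field weakens superconductivity by dephasing the two electrons of a Cooper pair. Montambaux [1] showed that an electric field perpendicular to the chains acts in the same way on the electron-hole pairs of a Charge or Spin Density Wave (DW). Near the zero-field transition temperature $T_0$ he found

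$$T_c=T_0\Big(1-\frac{E}{E_c}\Big),\qquad eE_cb=\frac{4\sqrt2\,\pi^2T_0^2}{7\zeta(3)\,t_b},\tag{1}$$

where $b$ is the distance between chains and $t_b$ is the transfer integral. The disappearance of the DW at $E_c$ was an extrapolation of this Ginzburg-Landau result. The mixed state has also been studied at the Ginzburg-Landau level [2].

The magnetic problem suggests that the extrapolation fails. Orbital quantization leaves a nonzero $T_c$ above the semiclassical critical field, for closed [3] and for open [4] Fermi surfaces, and in the open case $T_c$ returns to $T_0$ at high field. That transition line has been computed numerically for moderate $t_b/T_0$ [5]. It has also been studied in a quantum limit approximation, which underestimates $T_c$ by orders of magnitude before the reentrance [6]. To our knowledge, no asymptotic law is known for the wide range between $E_c$ and the reentrance, or for the depth of the minimum of $T_c$.

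This letter gives both. Put $\hbar=k_B=1$, $F=eEb>0$ and $\Delta_0=\pi e^{-\gamma}T_0$, with $\gamma$ Euler's constant. For perfect nesting, when $E/E_c$ and $t_b/F$ tend to infinity in any manner, we prove

$$\ln\frac{T_0}{T_c}=\frac{1+o(1)}{w}\sqrt{\frac{t_b}{F}}\;\ln\frac{E}{E_c},\tag{2}$$

$$w=\frac1{2\pi^2}\max_{y\in\mathbb R}\;e^{\pi y}\,\big|\Gamma(\tfrac14+iy)\big|^2\simeq0.777.\tag{3}$$

We also find the scaling function at fixed $E/E_c$, eq. (18). It implies that, as $t_b/\Delta_0\to\infty$,

$$\inf_E T_c(E)=T_0\exp\Big[-(\kappa+o(1))\frac{t_b}{\Delta_0}\Big],\qquad0.44<\kappa<1.24,\tag{4}$$

where the universal number $\kappa$ is given by eq. (21). Finally, for an imperfectly nested metal that is stable in zero field, under conditions stated with eq. (22),

$$C_1F^{-1/2}\le\ln(T_0/T_c)\le C_2F^{-1/2}\qquad(F\to0),\tag{5}$$

with $C_1,C_2>0$. In this case the field induces the DW, as a magnetic field does in the Bechgaard salts [7].

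We use the model of Ref. [1], with a local interaction and the Hamiltonian

$$\mathcal H=v_F(|k_x|-k_F)+\epsilon(k)-Fn.\tag{6}$$

Here $n$ labels the chains and $k=k_yb$. The function $\epsilon$ is even, analytic and $2\pi$-periodic, with zero mean. Perfect nesting refers to $\epsilon=-2t_b\cos k$. For any $\epsilon$, $T_0$ is the temperature that the same coupling would give for perfect nesting at $E=0$. We define $T_c$ as the supremum of the temperatures at which the metal is linearly unstable. A bar denotes the average over $k$, and $\ln_+=\max(\ln,0)$.

Let $\tau=(x-x')/v_F$. The Green functions $G_+(x,x')$ and $G_-(x',x)$ of the two Fermi sheets vanish unless $\omega_n\tau>0$. Both are then proportional to $e^{-|\omega_n\tau|}U(\tau)$, where $U=e^{-i\tau(\epsilon-Fn)}$ has the exact form

$$U_{nn'}(\tau)=e^{iFn\tau}\int\frac{dk}{2\pi}\,e^{ik(n-n')}\exp\Big[-i\int_0^\tau\epsilon(k+F\tau')\,d\tau'\Big].\tag{7}$$

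After the Matsubara sum, the kernel of the linearized gap equation is $\pi T\,U_{nn'}U_{n'n}/\sinh(2\pi T|\tau|)$, to be integrated over $\tau$.

Set $\theta=Fx/v_F$ and write the order parameter as $e^{2ik_Fx+2in\theta+iQn}\Phi(\theta)$. The sum over $n'$ fixes the difference of the two transverse momenta to $\theta+\theta'+Q$, and a shift of $\theta$ removes $Q$. The kernel acting on $\Phi$ becomes

$$K(\theta,\theta')=\frac{\pi T}{\sinh2\pi T|\tau|}\;\overline{e^{-i[S_k(\theta)-S_k(\theta')]/F}},\tag{8}$$

$$\partial_\theta S_k(\theta)=V_k(\theta)\equiv\epsilon(k+\theta)+\epsilon(k-\theta),\qquad S_k(0)=0.\tag{9}$$

For perfect nesting we shift $\theta$ by $\pi/2$, so that $S_k=-4t_b\cos k\cos\theta$. The average in (8) is then $J_0[c(\cos\theta-\cos\theta')]$, with $c=4t_b/F$. This is the superconducting kernel of Refs. [4,5], with $F$ in place of the magnetic frequency.

The phase factor in (8) is the propagator of $H_k=-iF\partial_\theta+V_k$. Take $\Phi=e^{iq\theta}\varphi(\theta)$, with $|q|\le\frac12$ and $\varphi$ periodic and normalized on $[0,2\pi]$. The eigenvalues of $H_k$ form the Wannier-Stark ladder $F(m+q)$, and their weights in $\Phi$ are

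$$p_m=\overline{\Big|\int_0^{2\pi}\frac{d\theta}{\sqrt{2\pi}}\,e^{iS_k/F-im\theta}\varphi(\theta)\Big|^2},\qquad\sum_mp_m=1.\tag{10}$$

We treat temperature as a random energy shift, as in Ref. [8]. The function $2\pi T\tau/\sinh2\pi T\tau$ is the characteristic function of a variable $Z$ with density $\operatorname{sech}^2(Z/4T)/8T$ and variance $4\pi^2T^2/3$. Draw $m$ with probability $p_m$, independently of $Z$, and let $Y=F(m+q)+Z$.

With a short-distance cutoff, $\int\cos(Y\tau)\,d\tau/\tau=-\ln|Y|+\text{const}$. The constant is fixed by the definition of $T_0$. The metal is therefore unstable exactly when, for some $\varphi$ and $q$,

$$\Lambda\equiv\Big\langle\ln\frac{|Y|}{\Delta_0}\Big\rangle=\sum_mp_mR\big(F(m+q)\big)<0,\tag{11}$$

where $R(y)=\ln(T/T_0)+\operatorname{Re}\psi(\frac12+\frac{iy}{4\pi T})-\psi(\frac12)$ and $\psi$ is the digamma function. Expanding $R$ to second order in $y$, with a Gaussian $\varphi$, gives back (1). Since $R\ge\ln(T/T_0)$, we always have $T_c\le T_0$, and we assume $T\le T_0$ from now on.

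Two inequalities control $\Lambda$. For the first, take $q=0$ and let $\sigma^2=\overline{\|H_k\varphi\|^2}=\sum p_m(Fm)^2$. Jensen's inequality gives $R(y)\le\frac12\ln(5+y^2/\Delta_0^2)$. We keep $R(0)=\ln(T/T_0)$ for $m=0$ and apply Jensen's inequality again to the other terms. This yields

$$\ln\frac{T_0}{T_c}\le\frac{1-p_0}{2p_0}\ln\Big[5+\frac{\sigma^2}{(1-p_0)\Delta_0^2}\Big]\le\frac1{2p_0}\ln\Big[5+\frac{\sigma^2}{\Delta_0^2}\Big].\tag{12}$$

Some smooth $\varphi$ has $p_0>0$, so $T_c>0$ for every $F>0$ and every dispersion. A constant $\varphi$ has $\sigma^2=2\overline{\epsilon^2}$ and $1-p_0\le\sigma^2/F^2$, so $T_c\to T_0$ as $F\to\infty$. For perfect nesting these two facts are the counterparts of Lebed's results [4].

For the second inequality, let $A$ be the operator from $L^2(d\theta)$ to $L^2(dk)$ with kernel $e^{iS_k(\theta)/F}/2\pi$, and let $\mu=\|A\|^2$. For perfect nesting, $\mu$ is the eigenvalue computed numerically in Ref. [6]. By (10), every weight satisfies $p_m\le\mu$.

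An interval of length $2r$ contains at most $2r/F+1$ levels. Also, the density of $Z$ summed over the ladder is at most $1/F+1/8T$, because it is unimodal. Hence

$$\operatorname{Prob}(|Y|\le r)\le\mu\,[\,2r/F+\min(1,r/4T)\,].$$

Integrating with $dr/r$ gives, for all $\varphi$, $q$ and $r>0$,

$$\Big\langle\ln_+\frac r{|Y|}\Big\rangle\le\mu\Big[\frac{2r}F+1+\ln_+\frac r{4T}\Big].\tag{13}$$

We now assume perfect nesting and compute $\mu$ for large $c$. Near $\theta=0$ and $\theta=\pi$, on the scale $c^{-1/2}$, the weight $\sqrt c\,p_0$ reduces to the form

$$W[f]=\frac1{2\pi}\iint\bar f(x)\,J_0\Big(\frac{x^2-x'^2}2\Big)f(x')\,dx\,dx'=\|Bf\|^2.\tag{14}$$

Here $x$ is now the rescaled variable, $(Bf)(s)=(2\pi)^{-1/2}\int e^{-isx^2/2}f\,dx$, and $s=\cos k$ carries the measure $ds/(\pi\sqrt{1-s^2})$.

A Fresnel integral, justified by inserting a Gaussian damping factor, shows that $BB^*$ has the kernel $(2\pi|s-s'|)^{-1/2}e^{-i\pi\operatorname{sgn}(s-s')/4}$. Put $s=\tanh\xi$. Since $s-s'=\sinh(\xi-\xi')/(\cosh\xi\cosh\xi')$, the operator $BB^*$ becomes a convolution on $L^2(d\xi)$. Its multiplier is

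$$\frac1\pi\int_{-\infty}^\infty\frac{e^{2iy\xi-i\pi\operatorname{sgn}(\xi)/4}}{\sqrt{2\pi|\sinh\xi|}}\,d\xi=\frac{e^{\pi y}|\Gamma(\frac14+iy)|^2}{2\pi^2}.\tag{15}$$

To obtain (15) we used the reflection formula and the Beta integral

$$\int_0^\infty\frac{e^{2iy\xi}\,d\xi}{\sqrt{\sinh\xi}}=\sqrt{\frac\pi2}\;\frac{\Gamma(\frac14-iy)}{\Gamma(\frac34-iy)}.$$

Thus the supremum of $W[f]$ over normalized $f$ is the number $w$ of eq. (3). The maximum in (3) occurs at $y\simeq0.107$. For smooth $f$ of compact support, the trial function $\varphi=c^{1/4}f(\sqrt c\,\theta)$ has $\sqrt c\,p_0\to W[f]$. Therefore $\liminf\sqrt c\,\mu\ge w$.

For the opposite bound, let $1_\delta$ be the indicator of the points within $\delta$ of $\{0,\pi\}$. The kernel of $A^*A$ is $J_0[c(\cos\theta-\cos\theta')]/2\pi$. The substitution $x=2\sqrt c\sin(\theta/2)$ turns its argument exactly into that of (14). The block around $0$, and likewise the block around $\pi$, thus has norm at most $w/[\sqrt c\cos(\delta/2)]$. Taking $\delta=\pi/2$ shows that $\mu\le2\sqrt2\,w/\sqrt c$ for all $c$.

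For small $\delta$, the block joining $0$ to $\pi$ has norm $O(\delta/\sqrt c)$, since $|J_0(u)|\le|u|^{-1/2}$. We obtain the first of the following three estimates:

$$\|A1_\delta\|^2\le\frac{w+O(\delta)}{\sqrt c},\qquad\|1_{\delta'}A1_\delta\|\le C\sqrt{\delta\delta'},\qquad\|(1-1_{\delta'})A(1-1_\delta)\|\le\frac C{\sqrt{c\,\delta\delta'}}.\tag{16}$$

The second holds because the kernel is bounded. The third is Plancherel's theorem in the variables $\cos k$ and $\cos\theta$.

Fix an integer $N\ge2$ and unit vectors $\varphi,\chi$. For $j=1,\dots,N^2$ put $\delta=c^{-1/4}N^{2j}$ and $\delta'=c^{-1/4}N^{-2j}$. According to the distance from $\{0,\pi\}$, split $\varphi$ into a near part (below $\delta/N$), a far part (above $N\delta$) and a middle part. Split $\chi$ in the same way using $\delta'$.

The middle regions for different $j$ are disjoint, so for some $j$ both middle parts have norm at most $\sqrt2/N$. They contribute $O(c^{-1/4}/N)$ to $(\chi,A\varphi)$. By (16), so do the near-near and far-far terms. The kernel of $A$ is symmetric, so the two remaining terms are at most

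$$(w+o(1))^{1/2}c^{-1/4}\big(\|\chi_{\rm far}\|\,\|\varphi_{\rm near}\|+\|\chi_{\rm near}\|\,\|\varphi_{\rm far}\|\big).$$

The last bracket is at most 1. Letting $c\to\infty$ and then $N\to\infty$, we conclude that

$$\sqrt c\,\mu\to w.\tag{17}$$

The law (2) now follows. Measure the field by

$$z=\ln\frac{F\sqrt c}{\Delta_0}=\frac12\ln\frac E{E_c}+\text{const}.$$

The scaled trial function has $\sigma^2=F^2(\|\varphi'\|^2+\frac12c^2\|\varphi\sin\theta\|^2)\le C_f\Delta_0^2e^{2z}$. For $z\ge0$, eq. (12) then gives

$$\ln(T_0/T_c)\le\sqrt c\,(z+C_f')/(W[f]+o(1)),$$

and $W[f]$ can be taken arbitrarily close to $w$. Conversely, (13) with $r=F\sqrt c$ gives $\Lambda\ge z-\mu[2\sqrt c+1+z+\ln(T_0/T)]$. Hence

$$\ln(T_0/T_c)\ge z/\mu-2\sqrt c-1-z.$$

By (17), both bounds are asymptotic to $z\sqrt c/w$ when $z$ and $c$ tend to infinity. This proves (2).

The origin of the square root is simple. Confining a pair costs an energy of order $\sqrt{t_bF}$, which spreads it over about $\sqrt c$ levels of the ladder. Only one level is resonant and produces $\ln T$, and it must compensate the pair breaking $z$ caused by all the others.

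The minimum of $T_c$ lies at finite $z$, where more information is needed. For normalized $f$, let $X_f$ have the distribution of $-i\partial_x+sx$ in the state $f$, averaged over $s=\cos k$. Its density at the point $y$ is $W[e^{-iyx}f]\le w$. Define

$$D[f]=\langle\ln|X_f|\rangle,\qquad z_0=-\inf_fD[f].$$

The bound on the density gives $D\ge\ln r-2wr$ for every $r$, so $D\ge-\ln(2ew)$ and $z_0$ is finite. We shall show that for $c\to\infty$, with $z$ tending to a limit larger than $z_0$,

$$\frac1{\sqrt c}\ln\frac{T_0}{T_c}\;\longrightarrow\;\ell(z)\equiv\inf_f\frac{z+D[f]}{W[f]}.\tag{18}$$

The characteristic function of $X_f$ is $\int\bar f(x)f(x+v)J\,dx$, with $J=J_0(v(x+v/2))$. For complex $a,b$ one has

$$\tfrac12(|a|^2+|b|^2)-J\operatorname{Re}\bar ab=\tfrac14(1+J)|a-b|^2+\tfrac14(1-J)|a+b|^2.$$

Since $J_0\ge-\frac12$, it follows that, up to absolute constant factors in both directions,

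$$1-\operatorname{Re}\langle e^{ivX_f}\rangle\asymp\int|f(x+v)-f(x)|^2dx+\int(1-J)|f|^2dx.\tag{19}$$

Integrating the left side against $e^{-v}dv/v$ gives $\langle\frac12\ln(1+X_f^2)\rangle$, which differs from $D$ by a bounded quadratic form. The right side then shows that the form norm of $D$ is equivalent to

$$\int\ln(2+|p|)\,|\hat f|^2dp+\int\ln(2+|x|)\,|f|^2dx.$$

Smooth functions of compact support are dense in this norm, so they suffice in all our infima.

Take such an $f$ as trial function, with $q=0$ and $T=T_0e^{-\rho\sqrt c}$, $\rho>0$. The term $m=0$ of (11) tends to $-\rho W[f]$. The variable $Y/(F\sqrt c)$ converges in law to $X_f$, as is seen from the characteristic functions, and its second moment is bounded. Upper semicontinuity of the logarithm gives $\limsup\Lambda\le z+D[f]-\rho W[f]$. Consequently, for every finite limit of $z$ and every $f$ with $W[f]>0$,

$$\limsup\frac1{\sqrt c}\ln\frac{T_0}{T_c}\le\frac{\max(z+D[f],0)}{W[f]}.\tag{20}$$

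For the converse, consider a sequence of states with $\Lambda<0$ and $c^{-1/2}\ln(T_0/T)\to\rho<\infty$. Write $y=Y/(F\sqrt c)$, so that $\Lambda=z+\langle\ln|y|\rangle$. By (13), $\langle\ln_+(1/|y|)\rangle$ is bounded, and hence so is $\langle\ln_+|y|\rangle$. The variables $X=(m+q)/\sqrt c$ are therefore tight, and $\langle e^{ivX}\rangle\to1$ uniformly as $v\to0$.

Eq. (19) also holds on the circle, for $\Phi$ as a function of $x=\sqrt c\,\theta$, with $J=J_0[c\cos\theta-c\cos(\theta+v/\sqrt c)]$. Its first term shows that translations are uniformly continuous. Its second term shows that the mass is concentrated where $\sqrt c\,|\sin\theta|$ is bounded, because $J\le\frac12$ once $\sqrt c\,|\sin\theta|\ge C/v$.

By the Kolmogorov-Riesz theorem, a subsequence has rescaled profiles at $0$ and $\pi$ that converge in $L^2$. Call the limits $f_0$ and $f_\pi$; they satisfy $\|f_0\|^2+\|f_\pi\|^2=1$. The law of $X$ tends to the corresponding mixture of the laws of $X_{f_0}$ and $X_{f_\pi}$. Also $\sqrt c\,p_0\to W[f_0]+W[f_\pi]$. This is clear for compactly supported profiles, and it extends to all profiles because $\sqrt c\,\mu$ is bounded.

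It remains to control the singularity of the logarithm. For $\eta>0$ write

$$\ln|y|=\ln\max(|y|,\eta)-\ln_+(\eta/|y|).$$

The first function is continuous and bounded below, so its mean is lower semicontinuous.

Suppose that $\rho=0$. By (13), the mean of the second function is at most $2w\eta+o(1)$. Along a further subsequence $Z/(F\sqrt c)$ converges in law to some $\zeta$, and letting $\eta\to0$ gives $z+\langle\ln|X+\zeta|\rangle\le0$ for the limit laws. A shift of $X_f$ by $\zeta$ amounts to replacing $f$ by $e^{i\zeta x}f$. The left side is therefore at least $z-z_0>0$, a contradiction.

Hence $\rho>0$, and $T$ is exponentially small. The term $m=0$ of (11) is at least $p_0\ln(T/T_0)$, which tends to $-\rho(W[f_0]+W[f_\pi])$. For $m\ne0$, the density of $Z/(F\sqrt c)$ tends uniformly to zero beyond $|X|/2\ge1/(4\sqrt c)$. These terms therefore contribute to $\langle\ln_+(\eta/|y|)\rangle$ at most

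$$\mu\sum_{m\ne0}\ln_+\frac{2\eta\sqrt c}{|m+q|}+o(1)\le C\eta+o(1).$$

Letting $\eta\to0$ and reading $D$ as a quadratic form, we get

$$z+D[f_0]+D[f_\pi]\le\rho\,(W[f_0]+W[f_\pi]).$$

One of the two profiles, once normalized, satisfies $z+D\le\rho W$. So $\rho\ge\ell(z)$, which together with (20) proves (18).

We can now establish (4), with

$$\kappa=4\inf_f\frac{e^{D[f]-1}}{W[f]}.\tag{21}$$

Note that $\sqrt c=(4t_b/\Delta_0)e^{-z}$. Take any sequence of fields as $t_b/\Delta_0\to\infty$. After passing to a subsequence, one of four cases occurs.

- If $z$ has a finite limit, (20) and the inequality $u\le e^{u-1}$ give $\ln(T_0/T_c)\le(\kappa+o(1))t_b/\Delta_0$.
- If $z\to-\infty$, the scaled trial function has $\sigma/\Delta_0\to0$. Since $\Lambda\le\frac12\ln[(\sigma^2+4\pi^2T^2/3)/\Delta_0^2]$, we get $T_c\ge T_0/3$.
- If $z\to\infty$ and $c\to\infty$, eq. (2) gives $\ln(T_0/T_c)=o(t_b/\Delta_0)$.
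- If $c$ is bounded, a constant $\varphi$ has $\sigma=2t_b$ and $p_0=\overline{J_0^2(c\cos k)}$ bounded below. Eq. (12) then gives $\ln(T_0/T_c)=O(\ln(t_b/\Delta_0))$.

To see that $\kappa$ is reached, observe that the set of pairs $(W[f],D[f])$ is convex, by the Toeplitz-Hausdorff theorem. It is disjoint from the convex region $\{W>0,\ D<1+\ln(\kappa W/4)\}$. A tangent to that region, at some $W_*>0$, therefore separates the two sets:

$$D[f]\ge\ln(\kappa W_*/4)+W[f]/W_*\qquad\text{for all }f.$$

Put $z_*=-\ln(\kappa W_*/4)$. Then $z_*\ge z_0$, and $4\ell(z)\ge\kappa e^{z_*}$ for all $z>z_*$. Applying (18) at $z$ slightly above $z_*$ completes the proof of the asymptotics in (4). The four cases also show that the minimum occurs at a field of order $E_c$.

The bounds $D\ge-\ln(2ew)$ and $W\le w$ give $\kappa\ge2/(ew)^2>0.44$. For an upper bound, take $f\propto e^{-r^2x^2}$ with $r^4=1/12$. At fixed $k$, the variable $X_f$ is Gaussian with variance $r^2(1+3\cos^2k)$. Hence

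$$D=\ln\frac{3r}2-\frac{\gamma+\ln2}2,\qquad W=\frac1{\sqrt{2\pi}\,rM},$$

where $M\simeq1.4568$ is the arithmetic-geometric mean of 1 and 2. This gives $\kappa\le\sqrt{3\pi}\,Me^{-1-\gamma/2}<1.24$.

We turn to imperfect nesting. Assume that $\epsilon'''\ne0$ wherever $\epsilon''=0$, and that

$$d\equiv\inf_{\theta,p}\;\overline{\ln\big(|p+V_k(\theta)|/\Delta_0\big)}>0.\tag{22}$$

At $F=0$, the parameters $\theta$ and $p$ label the DW wave vector, and temperature only averages over $p$. So (22) says that the metal is stable at every wave vector and every temperature. Both assumptions hold for $\epsilon=-2t_b\cos k-2t_b'\cos2k$ with $0<|t_b'|<t_b/4$, if $T_0$ is small enough. We keep $\epsilon$ fixed, set $\Delta_0=1$ and let $F\to0$.

Choose $\varphi=e^{-iS_0(\theta)/F}/\sqrt{2\pi}$. Since $S_k$ is even in $k$, we have $|S_k-S_0|\le Ck^2$. The integral in (10) for $m=0$ thus has modulus at least $\frac12$ on an interval of $k$ of length of order $\sqrt F$. So $p_0\ge\sqrt F/C$, while $\sigma\le4\max|\epsilon|$. Eq. (12) gives the right half of (5).

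For the left half we first bound $\mu$, using the theorem of Phong and Stein [9]. Given an analytic phase $S$, form the Newton polygon of its Taylor monomials $k^a\theta^b$ with $a,b\ge1$ at a point. Let the diagonal meet the boundary of this polygon at $(\nu,\nu)$. The theorem states that the operator with kernel $e^{iS/F}$, smoothly localized near that point, has norm $O(F^{1/(2\nu)})$.

In our case $\partial_k\partial_\theta S=\epsilon'(k+\theta)+\epsilon'(k-\theta)$. If this function or its gradient is nonzero, then $\nu\le2$. Otherwise $\epsilon''(k\pm\theta)=0$, and the quadratic part is $\alpha(\delta k+\delta\theta)^2+\beta(\delta k-\delta\theta)^2$ with $\alpha,\beta\ne0$. The polygon then contains $(2,2)$ if $\alpha\ne\beta$, and both $(3,1)$ and $(1,3)$ if $\alpha=\beta$. Again $\nu\le2$, and a partition of unity gives $\mu\le C\sqrt F$.

Next we compare $Y$ with a zero-field variable. Let $h$ be a smooth real window supported in $|\theta|<\sqrt F$, with $\|h\|=1$ and $\|h'\|\le C/\sqrt F$. Draw $\theta_0\in[0,2\pi)$ and $p\in\mathbb R$ with the probability density

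$$\frac1{2\pi F}\Big|\int h(\theta-\theta_0)\,e^{-ip\theta/F}\Phi(\theta)\,d\theta\Big|^2.$$

Set $Y_0=p+V_k(\theta_0)+Z$, with $k$ uniform and independent.

At fixed $k$, the characteristic functions of $H_k$ and of $p+V_k(\theta_0)$ are both of the form $\int_0^{2\pi}\bar\Phi(\theta)\Phi(\theta+F\tau)L(\theta)\,d\theta$. The factors $L$ are respectively

$$\exp\Big[i\int_0^\tau V_k(\theta+F\tau')\,d\tau'\Big]\qquad\text{and}\qquad\int h(\theta-\theta_0)\,h(\theta+F\tau-\theta_0)\,e^{i\tau V_k(\theta_0)}d\theta_0.$$

For $|\tau|\le F^{-1/2}$, the phases agree within $C\sqrt F|\tau|$, and so does the overlap of the windows with 1. For larger $|\tau|$ the same bound is trivial. The characteristic functions of $Y$ and $Y_0$ therefore differ by at most $C\sqrt F|\tau|$.

Take $a=F^{1/4}$ and integrate this difference against $e^{-a\tau}d\tau/\tau$ and against $ae^{-a\tau}d\tau$. The means of $\frac12\ln(Y^2+a^2)$ and of $a^2/(Y^2+a^2)$ then differ from those for $Y_0$ by $O(F^{1/4})$. For $Y_0$, the first mean is at least $d$.

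To bound the second mean, note that (22) forbids $V_k(\theta)$ to be constant in $k$ for any $\theta$. By analyticity and compactness, at every point one of the first $N$ derivatives in $k$ is bounded away from zero, for some fixed $N$. The sublevel lemma [10] states that $|u^{(j)}|\ge1$ on an interval implies that $\{|u|\le r\}$ has measure $O(r^{1/j})$. Hence $\operatorname{Prob}(|Y_0|\le r)\le Cr^{1/N}$, and the second mean is $O(a^{1/(2N)})$.

Checking separately the ranges $|Y|<F$, $F\le|Y|\le a$ and $|Y|>a$, one finds for small $F$

$$\ln|Y|\ge\tfrac12\ln(Y^2+a^2)-\ln_+\frac F{|Y|}-\frac{a^2}{Y^2+a^2}\ln\Big(1+\frac{a^2}{F^2}\Big).$$

We average this and use (13) with $r=F$. Uniformly in $\varphi$, $q$ and $T$,

$$\Lambda\ge d-o(1)-\mu\ln_+(F/4T).$$

Thus $T_c\le(F/4)\,e^{-(d-o(1))/\mu}$. Since $\mu\le C\sqrt F$, this is the left half of (5).

For perfect nesting, $E_c$ therefore sets the scale at which $T_c$ collapses to an exponentially small value, of depth (4). From there $T_c$ recovers according to (2), and it reaches the order of $T_0$ at high field. Because the kernels coincide, eqs. (2), (4) and (18) also describe the quasi-one-dimensional superconductor of Refs. [4,5] in the absence of the Zeeman effect.

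In a Bechgaard salt with $t_b\simeq250$ K and $T_0\simeq10$ K, the leading term of the exponent in (4) lies between 6 and 18. This is only an indication, since we have not estimated the rate of convergence. A small ratio $t_b/T_0$ is the favorable case for observing the minimum.

These results are exact for the linear instability of the clean mean-field model (6), in which $E$ is the uniform internal field. They leave out fluctuations and impurity scattering, which should cut off the resonant logarithm when $T_c$ falls below the scattering rate. They also leave out screening, which is the main experimental obstacle [1,2] and requires a self-consistent treatment of the field [11].
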